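\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\cC{\mathcal C}\def\cK{\mathcal K}\def\cX{\mathcal X}\def\cY{\mathcal Y}
\def\K{\mathbb K}\def\F{\mathbb F}\def\Z{\mathbb Z}
\def\eps{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PSL}{PSL}\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PGU}{PGU}\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\GU}{GU}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sz}{Sz}
\begin{document}
\title[Zero $2$-rank curves with many automorphisms]{Algebraic curves with $2$-rank zero and more than $Cg^{6/5}$ automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H37}

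\begin{abstract}
Let $\cX$ be a curve of genus $g\ge2$ and $2$-rank zero in characteristic $2$ whose automorphism group fixes no point. Giulietti and Korchm\'aros determined the possible groups and genera when $|\Aut(\cX)|>24g^2$. We lower the threshold to $Cg^{6/5}$, with $C$ an absolute constant, and we find the equations of the curves. Apart from one explicit family, which is excluded above $Cg^{24/19}$, they are cyclic covers of the projective line, the Hermitian curve or the Suzuki curve, branched over at most two orbits. Above $Cg^{4/3}$ we also decide which of these covers have $2$-rank zero.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\K$ is an algebraically closed field of characteristic $2$, and $\cX$ is a projective, irreducible, non-singular curve over $\K$ of genus $g\ge 2$ and $2$-rank zero. We ask what $\cX$ can be when $\Aut(\cX)$ is large and fixes no point.

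Giulietti and Korchm\'aros \cite[Theorem 1.2]{GK} proved that if $|\Aut(\cX)|>24g^2$, then $\Aut(\cX)$ is a cyclic extension of $\PSL(2,n)$, $\PSU(3,n)$, $\PGU(3,n)$ or $\Sz(n)$, and they listed the possible genera. The journal version has the threshold $24g(g-1)$. In odd characteristic, Tafazolian \cite{Taf} recently classified the curves themselves above $24g(g-1)$, using the group theory of \cite{GMP}. These arguments rest on the rationality of the quotient of $\cX$ by a Sylow subgroup. In the range considered here that quotient need not be rational.

The basic examples are the following Deligne--Lusztig curves $\cY$, with group $\bar L$. Here $n=2^r\geq4$.
\begin{enumerate}
\item[(I)] The projective line with coordinate $x$, and $\bar L=\PSL(2,n)$.
\item[(II)] The Hermitian curve $y^n+y=x^{n+1}$, and $\bar L=\PGU(3,n)$.
\item[(III)] The Suzuki curve $y^n+y=x^{n_0}(x^n+x)$, where $n=2n_0^2$, and $\bar L=\Sz(n)$.
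\end{enumerate}
The group $\bar L$ has two short orbits on $\cY$. The non-tame orbit $\Omega_0$ has size $\ell e_0$ and stabilisers of order $h_0$. The tame orbit $\Delta_0$ has size $\ell h_0$ and stabilisers of order $e_0$. The Sylow $2$-subgroup fixing the point at infinity has fixed field $\K(f)$. The data are:
\[
\begin{array}{c|cccc}
 & \ell & e_0 & h_0 & f\\ \hline
\text{(I)} & 1 & n+1 & n(n-1) & x^n+x\\
\text{(II)} & n+1 & n^2-n+1 & n^3(n^2-1) & x^{n^2}+x\\
\text{(III)} & n+2n_0+1 & n-2n_0+1 & n^2(n-1) & x^n+x
\end{array}
\]
Let $\varphi\in\K[f]$ have zero divisor $\Delta_0$. For $0\le b<m$ with $m\mid e_0+bh_0$, let $\cY(m,b)$ be the cyclic cover of $\cY$ given by
\[ z^m=f\varphi^b. \]
Its genus $g$ satisfies
\begin{equation}\label{genus}
2g-2=m(2g(\cY)-2)+(m-1)\ell e_0+(m-\gcd(m,b))\ell h_0 .
\end{equation}
The curves $\cY(e_0,0)$ are the Hermitian curve, the Giulietti--Korchm\'aros curve \cite{GK2} and the Skabelund curve \cite{Sk}.

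For a matrix or vector $A$, write $A^{(k)}$ for the entrywise $k$-th power. Write $I_{ij}$ for the matrix units.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $\cX$ have genus $g\ge2$ and $2$-rank zero. If $\Aut(\cX)$ fixes no point and
\[ |\Aut(\cX)|>Cg^{6/5}, \]
then one of the following holds.
\begin{enumerate}
\item[\rm(a)] $\cX\cong\cY(m,b)$ with $\cY$ as in {\rm(I), (II)} or {\rm(III)}, and $\Aut(\cX)$ is an extension of $\bar L$ by the cyclic covering group of order $m$.
\item[\rm(b)] $|\Aut(\cX)|\le Cg^{24/19}$, and $\cX$ is a quotient of the curve of pairs $(\tau,\Phi)\in\mathbb A^1\times\SL_3$ satisfying
\begin{equation}\label{family}
(\Phi^{(n)})^{T}\,\Phi=1+\tau I_{31}+c\,\tau^{2^s}I_{32},
\end{equation}
for some $c\in\K^*$ and $r/3\le s<2r/3$.
\end{enumerate}
\end{theorem}

Above the exponent $4/3$ the classification has a converse. Braces denote fractional parts.

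\begin{theorem}\label{exact}
For a suitable absolute constant $C$, if $\cX$ is as in Theorem \ref{main} and $|\Aut(\cX)|>Cg^{4/3}$, then {\rm(a)} holds and either
\begin{enumerate}
\item[\rm(i)] $b=0$, or
\item[\rm(ii)] $\cY$ is the line, and for every integer $i$ with $m\nmid ib$ there is $l\ge0$ such that
\[ \Bigl\{\frac{2^li}{m(n-1)}\Bigr\}+\Bigl\{\frac{2^lib}{m}\Bigr\}\ge1 .\]
\end{enumerate}
Conversely, all these curves have $2$-rank zero, and their automorphism groups fix no point. Above $Cg^{3/2}$ only {\rm(i)} occurs, and here the exponent $3/2$ is best possible.
\end{theorem}

One would like (a) to hold as soon as $|\Aut(\cX)|>Cg$. We neither prove nor disprove this. We also do not know whether (b) occurs, nor which covers of (II) and (III) with $b\ne0$ have $2$-rank zero. The constant $C$ is not computed, so the gain over \cite{GK} concerns large genera.

The proof describes $\cX$ by a Lang equation $\Phi=F(\Phi)A(\tau)$ and shows that the small genus forces $A(\tau)$ to be very sparse. The passage from Galois covers to Frobenius-semilinear equations is classical \cite[\S4.1]{Katz}, as is the use of reduced bases of modules over a polynomial ring.

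\section{Background}\label{back}

We use freely the Hurwitz and Deuring--Shafarevich formulas and the theory of ramification groups, for which see \cite[Chapter 11]{HKT}. An abelian automorphism group of a curve of genus $g\geq2$ over $\K$ has order at most $4g+2$, see \cite{Nak}. The fundamental group of an affine curve has cohomological dimension at most one, so homomorphisms from it lift through finite central extensions, see \cite{Serre}.

{\em The Cartier operator} is given by $\cC(h\,d\tau)=\sqrt{dh/d\tau}\,d\tau$. A curve has $2$-rank zero if and only if $\cC$ is nilpotent on its holomorphic differentials. This property passes to images of the curve. A differential fixed by a power of $\cC$ has at most simple poles.

\begin{theorem}[{\cite[\S3 and Theorems 1.1, 6.1, 6.2]{GK}}]\label{structure}
Suppose that $G=\Aut(\cX)$ has even order and fixes no point. Let $S$ be the subgroup generated by the $2$-elements. Each Sylow $2$-subgroup $Q$ fixes one point $P$ and acts freely elsewhere. These points form a single orbit $\Omega$.

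If $G$ is solvable, then $S=O(S)\rtimes Q$, and $Q$ is cyclic or generalised quaternion. Otherwise $S$ is $\PSL(2,n)$, $\PSU(3,n)$, $\SU(3,n)$ or $\Sz(n)$. In that case the kernel $N$ of $G$ on $\Omega$ is cyclic of odd order and centralises $S$, and $G/N$ is $\PSL(2,n)$, $\PSU(3,n)$, $\PGU(3,n)$ or $\Sz(n)$ in its natural $2$-transitive action.
\end{theorem}

{\em The algebraic groups}, see \cite{Car}. Let $\mathbf G\subset\GL_d$ be $\SL_2$, $\SL_3$ or $\Sp_4$. Let $F(A)$ be $A^{(n)}$, $(A^{(n)})^{-T}$ or $\theta(A)^{(n_0)}$ respectively, where $\theta$ is the exceptional isogeny of $\Sp_4$. The entries of $\theta(A)$ are $2\times2$ minors of $A$, and $\theta^2(A)=A^{(2)}$. The fixed group $\tilde L=\mathbf G^F$ is $\SL(2,n)$, $\SU(3,n)$ or $\Sz(n)$, and it is irreducible on $\K^d$. Put $L=\tilde L/Z(\tilde L)$. We need three further facts.
\begin{itemize}
\item A non-trivial normal $2$-subgroup of a Sylow $2$-normaliser of $L$ has order at least $n$.
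\item A Sylow $2$-subgroup of $\Sz(n)$ has a one-dimensional fixed space on $\F_n^4$.
\item For $d=3$, the functions $\Omega\to\K$ with sum zero form the irreducible Steinberg module, of dimension $n^3$.
\end{itemize}

Let $T$ be an $F$-stable maximal torus, with root subgroups $x_\beta$. Then $F(x_\beta(y))=x_{F\beta}(c_\beta y^{q_\beta})$. Here $q_\beta=n$ for $d\le3$. For $d=4$, $q_\beta=n_0$ on long roots and $q_\beta=2n_0$ on short roots. For $d\ge3$ there are three types of tori, according to the action of $F$ on the directions of the roots. The exponent of $T^F$, also in the adjoint group, divides the number shown.
\[
\begin{array}{l|l|l}
\text{type}& d=3& d=4\\ \hline
\text{split (simple roots swapped)}& n^2-1& n-1\\
\text{Coxeter (rotation by $60^\circ$, resp.\ $45^\circ$)}& n^2-n+1& n-2n_0+1\\
\text{third (rotation by $180^\circ$, resp.\ $135^\circ$)}& n+1& n+2n_0+1
\end{array}
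\]

{\em The Deligne--Lusztig curves}, see \cite{Han}, \cite[Chapter 12]{HKT} and \cite{Sk}. A {\em vertex} is a point or line of $\mathbb P^2$ if $d=3$, and a point or totally isotropic line of $\mathbb P^3$ if $d=4$. The map $F$ interchanges points and lines and preserves incidence. For $d=4$, the Pl\"ucker coordinates of $F(x)$ are $n_0$-th powers of forms of degree at most $2$ in those of $x$. A vertex is {\em absolute} if it is incident with its image under $F$. The absolute points form a model, defined over $\F_2$, of the curve (II) or (III).

For distinct $P,P'\in\Omega_0$, the class of $P-P'$ has order $\ell$. Indeed $\ell P\sim\ell P'$, and in (II) and (III) the least positive non-gap at $P$ is $n>\ell/2$.

\section{Reduction to a cover of the affine line}

Suppose that Theorem \ref{main} is false. Choosing a counterexample for each $C$, we obtain a sequence of curves whose groups $G=\Aut(\cX)$ satisfy $|G|/g^{6/5}\to\infty$. The symbols $o$ and $O$ refer to this sequence, and we pass to subsequences freely. It suffices to find a subsequence on which (a) holds, or on which (b) holds with $|G|=O(g^{24/19})$.

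\begin{lemma}
$G$ is not solvable.
\end{lemma}
\begin{proof}
Suppose that it is. The largest normal subgroup $H$ of odd order satisfies $|H|\le84(g-1)$, so $|G|$ is even. By Theorem \ref{structure} and the Frattini argument, $G=HG_P$. Thus $G/H$ fixes a point of $\cX/H$, and it is an extension of $Q$ by a cyclic group of odd order acting faithfully. As $Q$ has two generators, $|G/H|\le3|Q|$. So $G/H$ has a cyclic subgroup of index at most $6$.

Let $g'$ be the genus of $\cX/H$. If $g'\ge2$, then $|G|\le6(4g'+2)(g-1)/(g'-1)$. If $g'=1$, then $|G/H|\le24$. If $g'=0$, then $Q$ is elementary abelian, so $|Q|=2$. In each case $|G|=O(g)$, a contradiction.
\end{proof}

Put $\kappa=(2g-2+|\Omega|)/|G|$. Since $|\Omega|\le|G|^{1/2}$, we have $\kappa=o(|G|^{-1/6})$. Thus
\begin{equation}\label{kappa}
\kappa=o(n^{-1/2}),\quad o(n^{-4/3}),\quad o(n^{-5/6})\qquad\text{for } d=2,3,4 .
\end{equation}
Let $d_P$ be the different exponent of $\cX\to\cX/G$ at $P\in\Omega$, and put $\rho=(d_P+1)/|G_P|-1>0$. The Hurwitz formula reads
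\[ \kappa=2g(\cX/G)-1+\rho+\sum(1-1/e_i), \]
where the $e_i\ge3$ are the tame ramification indices. Hence $\cX/G$ is a line, with a coordinate $t$ such that $\Omega$ lies over $\infty$ and the only other possible branch point is $0$. If $e^*\ge1$ is the ramification index over $0$, then $\kappa=\rho-1/e^*$.

Let $\cX_0=\cX/N$ and $G_0=G/N$. Let $e$, a divisor of $e^*$, be the ramification index of $\cX_0$ over $t=0$. The number
\begin{equation}\label{rho}
\rho=\frac{v_P(dt/t)+1}{-v_P(t)}
\end{equation}
is unchanged by tame extensions of the function field. Therefore
\[ \frac1{|G_0|}\le\frac{2g(\cX_0)-2+|\Omega|}{|G_0|}=\rho-\frac1e\le\kappa .\]
In particular $n\to\infty$. Put $\eps=e\rho-1$, so that $0<\eps\le e\kappa$. Since $1/e-1/e^*<\kappa$, we also have
\begin{equation}\label{ee}
e^*=e\quad\text{if}\quad e\kappa=o(1).
\end{equation}

Let $\tau^e=t$. The extension $\K(\cX_0)(\tau)/\K(\tau)$ is unramified over the affine line, so its group has no quotient of odd order and equals $L$. The homomorphism $\pi_1(\mathbb A^1)\to L$ lifts to $\tilde L$. The lift is unique, because $\mathbb A^1$ has no cyclic \'etale cover of degree $3$. Let $\cK/\K(\tau)$ be the resulting $\tilde L$-extension, and let $R$ be the integral closure of $\K[\tau]$ in $\cK$. By uniqueness, $\cK$ is Galois over $\K(t)$.

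Fix a place $O$ of $\cK$ over $\tau=0$, and a generator $\gamma$ of its inertia group over $\K(t)$. Then $\gamma(\tau)=\zeta\tau$, with $\zeta$ of order $e$. The image of $\gamma$ in $G_0$ has order $e$. Represent it by a matrix $\delta$ in $\SL(2,n)$, $\GU(3,n)$ or $\Sz(n)$. Then $\gamma\alpha\gamma^{-1}=\delta\alpha\delta^{-1}$ for $\alpha\in\tilde L$. Let $T$ be an $F$-stable maximal torus centralising $\delta$.

\section{Equivariant vectors of small degree}

For $h\in\cK$, let $\deg h$ be the maximum of $v(h)/v(\tau)$ over the places $v$ above $\tau=\infty$. This extends the degree of polynomials, and it is non-negative on $R\setminus\{0\}$. The degree of a matrix is the largest degree of an entry. Let $\partial_k$ be the $k$-th Hasse derivative with respect to $\tau$, and let $\partial=\partial_1$. These operators preserve $R$ and commute with $\tilde L$.

\begin{lemma}\label{deriv}
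Put $\eta=\eps+(1+\eps)/(n-1)$. Then
\[ \deg\partial h\le\deg h+\eps,\qquad \deg\partial_kh\le\deg h+k\eta .\]
\end{lemma}
\begin{proof}
Let $v$ be a place above infinity, $\pi$ a local parameter, and $I\le\tilde L$ the inertia group. Write $\tau'=d\tau/d\pi$. By \eqref{rho}, $v(\pi\tau')=\eps|I|$. The first bound follows.

Let $\mu$ be the last lower ramification jump of $I$. The last non-trivial ramification group is the same as on $\cX_0$, so it is normal in a Sylow normaliser and has order at least $n$. The different formula gives $\mu(n-1)\le(1+\eps)|I|$.

Write $1/\tau=u(\pi)$. By Weierstrass preparation, $u(Y)-u(\pi)$ is a unit times $\prod_{\alpha\in I}(Y-\alpha\pi)$. Also $v(\pi-\alpha\pi)\le\mu+1$ for $\alpha\ne1$. Hence
\[ Z:=\tau(\pi+\pi^{\mu+1}Y)-\tau(\pi)=\pi^{\mu+1}\tau'\,Y\cdot(\text{a unit of }\K[[\pi,Y]]). \]
So $Y$ is a power series in $Z/(\pi^{\mu+1}\tau')$ with coefficients in $\K[[\pi]]$. Now $\sum_k(\partial_kh)Z^k=h(\pi+\pi^{\mu+1}Y)$ lies in $h\,\K[[\pi,Y]]$. Thus $v(\partial_kh)\ge v(h)-k(\eps|I|+\mu)$.
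\end{proof}

For $i\in\Z$ put $\alpha_i=\alpha^{(2^{-i})}$, $\delta_i=\delta^{(2^{-i})}$ and
\[ M_i=\{v\in R^d:\ \alpha(v)=\alpha_i^{-1}v\ \text{ for all }\alpha\in\tilde L\}. \]
By Galois descent, $M_i$ is a free $\K[\tau]$-module of rank $d$, and each of its bases forms a matrix in $\GL_d(R)$. The kernel of $\partial$ on $M_i$ consists of the $w^{(2)}$ with $w\in M_{i+1}$. The sequence $M_i$ has period $r$, or $2r$ if $d=3$. Twisting the identification of the Galois group with $\tilde L$ by a field automorphism shifts the indices, and we do this freely. By irreducibility, the coordinates of a non-zero $v\in M_i$ are linearly independent over $\K$.

The map $v\mapsto\delta_i\gamma(v)$ preserves $M_i$ and the degree, and it has odd order. An {\em eigenvector} in $M_i$ means an eigenvector of this map. A {\em frame} of $M_i$ is a matrix $\Phi\in\GL_d(R)$ with columns in $M_i$ such that
\[ \Phi(O)=1,\qquad \gamma(\Phi)=\delta_i^{-1}\Phi\delta_i .\]
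Its determinant is a unit of $\K[\tau]$, hence equal to $1$.

\begin{lemma}\label{frames}
There are frames $\Phi_i$ of $M_i$, with the same period as the $M_i$, such that the following hold. Here $\Psi_i=\Phi_i^{(2^i)}$ and $A_i=\Psi_{i+1}^{-1}\Psi_i$.
\begin{enumerate}
\item[\rm(i)] $\deg p\le\deg\Phi_ip$ for all $p\in\K[\tau]^d$.
\item[\rm(ii)] $\deg\Phi_i\le e\rho$.
\item[\rm(iii)] Some $M_i$ contains an eigenvector $v$ with $\partial v\ne0$ and $\deg v\le\eps$.
\item[\rm(iv)] No proper non-zero subspace defined over $\K$ is invariant under all the $A_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
The graded module of $M_i$ for the degree filtration is torsion-free over $\K[\tau]$, hence free. Lift a homogeneous basis of eigenvectors to eigenvectors $v_1,\dots,v_d$. They form a basis of $M_i$, and
\[ \deg\sum p_jv_j=\max(\deg p_j+\deg v_j). \]
If $V$ is the matrix with columns $v_j$, then $\Phi_i=V\,V(O)^{-1}$ is a frame satisfying (i). Moreover $\deg\Phi_i$ is the least $D$ such that the vectors of degree at most $D$ in $M_i$ span $\cK^d$.

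Every $v\in M_i$ has the form $a^{(2)}+\tau b^{(2)}$ with $a,b\in M_{i+1}$ and $b^{(2)}=\partial v$. Hence $2\deg\Phi_{i+1}\le\deg\Phi_i+1+\eps$. Periodicity gives (ii).

Among the $v_j$, for all $i$, take a vector $v$ of least degree. This degree is positive, so $v$ is not a square. Then $\partial v$ is a non-zero square, whence $2\deg v\le\deg v+\eps$. This is (iii).

If $U$ is invariant under all $A_i$, then $\Phi_0U=\Psi_iU$ is defined over $\cK^{2^i}$ for every $i\ge0$. So it is defined over $\K$, and it is then $\tilde L$-invariant. This gives (iv).
\end{proof}

In a basis of weight vectors of $T$, every off-diagonal matrix position belongs to a root $\beta$. The map $A\mapsto\delta^{-1}A\delta$ multiplies the entry in that position by $\zeta^{b_\beta}$, with $b_\beta\in\Z/e$. The $b_\beta$ are additive in $\beta$, they generate $\Z/e$, and $b_{F\beta}=q_\beta b_\beta$. Call $\beta$ {\em active at $i$} if
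\[ b_\beta\equiv2^ik\pmod e\quad\text{for some integer } 1\le k\le2e\rho .\]
Then $\beta$ is active at $i$ if and only if $F\beta$ is active at $i+\log_2q_\beta$.

\begin{lemma}\label{active}
Suppose that $e\to\infty$.
\begin{enumerate}
\item[\rm(i)] Let $\Phi$ be a frame of $M_i$ of degree at most $2e\rho$. Then the non-zero entries of $(\Phi_i^{-1}\Phi)^{(2^i)}-1$ belong to roots active at $i$. In particular this holds for $A_i^{-1}-1$.
\item[\rm(ii)] If $d=4$ and no root is active at $i$, then $\Phi_i$ is symplectic.
\item[\rm(iii)] Let $d\ge3$ and $\nu=\max q_\beta$, and suppose that $e/\nu\to\infty$. Then the roots active somewhere in $[i,i+\log_2\nu]$ lie in an open half-plane, and $T$ is not split.
\end{enumerate}
\end{lemma}
\begin{proof}
The matrix $B=\Phi_i^{-1}\Phi$ is polynomial in $\tau$, of degree at most $2e\rho<e$. It satisfies $B(0)=1$ and $B(\zeta\tau)=\delta_i^{-1}B(\tau)\delta_i$. Comparing coefficients gives (i). For the last claim in (i), take $\Phi=\Phi_{i+1}^{(2)}$. For (ii), apply the same comparison to $B=J^{-1}\Phi_i^TJ\Phi_i$, where $J$ is the symplectic form.

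In (iii) we have $\rho\nu=o(1)$ by \eqref{kappa}. The roots in question satisfy $b_\beta\equiv2^ik_\beta$ with $0<k_\beta=o(e)$. If they lay in no open half-plane, two or three of them would satisfy $\sum c_\beta\beta=0$ with $c_\beta\in\{1,2\}$. Then $e$ would divide $\sum c_\beta k_\beta$, which is impossible.

Suppose that $T$ is split. The positive roots form two $F$-orbits, one of which consists of the simple roots. Given two active orbits, some interval as above contains active indices for all members of the first and for one member of the second. Hence opposite orbits are not both active. Nor can the simple roots, or their negatives, be active together with an orbit of the other sign. So all active roots have the same sign. By (i), this contradicts Lemma \ref{frames}(iv).
\end{proof}

\begin{lemma}\label{steps}
Suppose that $e\kappa=o(1)$, and put $W=1/(20\eta)$, so that
\begin{equation}\label{window}
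\frac1{eW}=O\Bigl(\kappa+\frac1{en}\Bigr).
\end{equation}
\begin{enumerate}
\item[\rm(i)] The vectors of degree less than $1$ in $M_i$ are exactly those of $\Phi_i\K^d$.
\item[\rm(ii)] $A_i=1+\tau^{2^i}E_i$, where $E_i$ is constant, $E_i^2=0$ and $\delta^{-1}E_i\delta=\zeta^{2^i}E_i$.
\item[\rm(iii)] $E_i$ and $E_j$ commute if $2^{|i-j|}\le W$.
\item[\rm(iv)] If $d=3$, then $\Psi_{i+r}=F(\Psi_i)$ and $E_{i+r}=(E_i^{(n)})^T$. Otherwise $E_{i+r}=E_i^{(n)}$. If $d=4$, all $\Phi_i$ are symplectic.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\eta=o(1)$. Let $D=\max\deg\Phi_i$, and let $v$ be a column of $\Phi_i$. The sixteen vectors $\partial_kv$ with $0\le k\le15$ have degree less than $2$, so they lie in a $\K$-space of dimension at most $8$. If $\partial_{15}v\ne0$ they would be independent, because $\partial_{15-k}\partial_{k}=\partial_{15}$ while $\partial_{15-k}\partial_{k'}=0$ for $k<k'\le15$. So $\partial_{15}v=0$, and
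\[ v=\sum_{k\le14}\tau^kw_k^{(16)},\qquad w_k\in M_{i+4},\qquad w_k^{(16)}=\sum_{k\le j\le14}\binom jk\tau^{j-k}\partial_jv .\]
As $v$ varies, the $w_k$ span $\cK^d$. Hence $16D\le D+14+o(1)$, that is, $D\le\frac{14}{15}+o(1)$. With Lemma \ref{frames}(i) this proves (i). In particular $\Phi_i$ is the only frame of $M_i$ of degree less than $1$.

For $k\le W$, the matrix $\partial_k\Phi_0$ has degree less than $1$. So $\partial_k\Phi_0=\Phi_0C_k$ with constant matrices $C_k$. They commute, and $C_1^2=0$. The matrix $\Phi_0(1+\tau C_1)$ is killed by $\partial$ and has degree less than $2$, so it equals $\Phi_1^{(2)}$. After shifting indices this gives (ii).

Let $2^j\le W$. Apply $\partial_{2^j}$ to $\Phi_0=\Psi_{j+1}A_j\cdots A_0$ and evaluate at $O$. This gives $C_{2^j}=E_j$, and (iii) follows.

Since $E_0E_1E_2E_3=C_{15}=0$, the product $A_3A_2A_1A_0$ has degree at most $14$. From $\Psi_4^{-1}=A_3A_2A_1A_0\Phi_0^{-1}$ and its shifts we get $\deg\Phi_i^{-1}\le\frac{14}{15}$ for all $i$. Uniqueness now gives $\Phi_i^{-T}=\Phi_{i+r}$ for $d=3$, and $J^{-1}\Phi_i^{-T}J=\Phi_i$ for $d=4$. Together with periodicity this proves (iv).
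\end{proof}

In the situation of Lemma \ref{steps}, an index $i$ with $E_i\ne0$ is called a {\em step}. Steps exist by Lemma \ref{frames}(iv).

\section{Covers of Deligne--Lusztig curves}

\begin{proposition}\label{DL}
Let $u\in M_i$ be an eigenvector. If $d=2$, suppose that $\det(u,u^{(n)})\in\K^*$. If $d\ge3$, suppose that the point $[u]$ is absolute and that $\gcd(e,h_0)=O(n^{1/3})$. Then Theorem \ref{main}{\rm(a)} holds.
\end{proposition}
\begin{proof}
The point $[u]$ defines a non-constant $G_0$-equivariant map $\cX_0\to\cY$. After extracting square roots we may assume that it is separable, of degree $k$ say. Let $j$ be a coordinate on $\cY/G_0$ with its pole under $\Omega_0$ and its zero under $\Delta_0$. Then $j$ is a rational function of $t$ of degree $k$, with a pole at $\infty$.

{\em The function $j$ is a polynomial.} For $d=2$, the determinant condition says that no point outside $\Omega$ maps to $\Omega_0$. For $d\ge3$, comparison of ramification indices shows that a finite pole has order at least $h_0/(3\gcd(e,h_0))$. This is at least a constant times $n^{14/3}$ for $d=3$, and $n^{8/3}$ for $d=4$. But $k(2g(\cY)-2)\le\kappa|G_0|$, and $g(\cY)$ is $n(n-1)/2$ or $n_0(n-1)$. So $k=o(n^{14/3})$ or $k=o(n^{8/3})$ respectively, and there is no finite pole. Hence $\cX\to\cY$ is totally ramified at $\Omega$.

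{\em The degree $k$ is odd.} Let $\psi\in\K(\cY)$ have divisor $\ell(P-P')$, with $P,P'\in\Omega_0$ distinct. As $\ell$ is odd, $d\psi\ne0$. If $k$ were even, $d\psi/\psi$ would be a non-zero holomorphic differential on $\cX_0$ fixed by $\cC$.

{\em We may take $j=t^k$.} Let $\rho_1$ and $e_1$ be the analogues of $\rho$ and $e$ for $\cY\to\cY/G_0$, so that $\rho_1>1/e_1$. As $k$ is odd, \eqref{rho} gives $\rho=k\rho_1$. Hence $k<\rho e_1$. A zero of $j$ over which $\cX_0$ is unramified has multiplicity divisible by $e_1$. If $e>1$, then $\rho<1$, so $t=0$ is the only zero. If $e=1$, then $\rho<2$, so again there is only one zero. In that case $e^*=1$ by \eqref{ee}, and we are free to translate $t$.

{\em The cover $\cX\to\cY$ is Galois.} The field $\K(\cX)^S$ is tame over $\K(t)$ and unramified outside $0$ and $\infty$. So it is $\K(t_1)$, where $t_1$ is a root of $t$, and hence of $j$. Thus $\K(\cX)^{Z(S)}=\K(\cY)(t_1)$ is a Kummer extension of $\K(\cY)$. Suppose that $Z(S)\ne1$. Lift the homomorphism $\pi_1(\mathbb G_m)\to L$ defined by $\cY\to\cY/L$ to $\tilde L$. This gives a cyclic cubic extension $\cK'$ of $\K(\cY)$. Over the $t_1$-line, two lifts differ by a character of order dividing $3$. Hence $\K(\cX)\subset\cK'(t_1^{1/3})$, and this field is abelian over $\K(\cY)$.

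The Galois group of $\cX\to\cY$ fixes $\Omega$ pointwise, so it equals $N$. The cover is unramified outside $\Omega_0\cup\Delta_0$. Put $m=|N|$. As $Q$ centralises $N$, the cover has an equation $z^m=p(f)$ with $p$ a polynomial. As $S$ centralises $N$ and is transitive on $\Delta_0$, we may take $p(f)=f\varphi^b$ with $0\le b<m$. This function has divisor
\[ \Omega_0+b\Delta_0-\ell(e_0+bh_0)P .\]
For $\alpha\in S$ moving $P$, the function $\alpha(z)/z$ lies in $\K(\cY)$ and has divisor $\frac{\ell(e_0+bh_0)}m(P-P')$. Hence $m\mid e_0+bh_0$; a similar divisibility argument is used in \cite{Taf}. Conversely, this divisibility shows that all of $\bar L$ lifts to $\cX$.
\end{proof}

If $x$ is an absolute line, then $F(x)$ is an absolute point. So for $d\ge3$ it suffices to find an absolute vertex of the form $\Phi_0x_0$, with $\Phi_0\in\mathbf G(R)$ and $x_0$ fixed by $\delta$.

\begin{lemma}\label{cox}
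Let $T$ be of Coxeter type. If $\Phi_0\in\mathbf G(R)$ and $F(\Phi_0)^{-1}\Phi_0$ lies in a Borel subgroup containing $T$, then Theorem \ref{main}{\rm(a)} holds.
\end{lemma}
\begin{proof}
The map $F$ rotates the polygon of $T$-fixed vertices by one step. So the flag of the Borel subgroup has the form $\{x_0,F(x_0)\}$. Then $F(\Phi_0x_0)=\Phi_0F(x_0)$ is incident with $\Phi_0x_0$. Also $\gcd(e,h_0)\le3$, so Proposition \ref{DL} applies.
\end{proof}

\section{Large non-solvable automorphism groups}

\subsection{Case $L=\PSL(2,n)$}
It suffices to show that, after a shift, $A_0,\dots,A_{r-1}$ fix a common eigenvector $w$ of $\delta$. Indeed, then $\Phi_0w=\Phi_0^{(n)}w$, so $u=\Phi_0w^{(1/n)}$ satisfies $u^{(n)}=\Phi_0w$. Thus $\det(u,u^{(n)})$ is constant. It is non-zero because $[u]$ is non-constant, and Proposition \ref{DL} applies.

Suppose first that $e/\sqrt n\to\infty$, so that $\rho=o(n^{-1/2})$. If $\beta$ and $-\beta$ were active at indices differing by $i\le r/2$, then $e$ would divide a positive integer $2^ik+k'\le4e\rho\sqrt n$. This is impossible. So one of the two roots is inactive at $r$ consecutive indices, and Lemma \ref{active}(i) provides $w$.

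Now let $e=O(\sqrt n)$. Lemma \ref{steps} applies, and $eW/\sqrt n\to\infty$. Call a gap between consecutive steps a {\em turn} if the two matrices $E_i$ have different kernels. Such matrices do not commute, so a turn has length greater than $\log_2W$. If there is at most one turn in each period of length $r$, then $w$ exists. Suppose that there are at least two, and let $s$ be their least length. Then $W<2^s\le\sqrt n$, so $e>1$.

By Lemma \ref{steps}(ii), each non-zero $E_i$ is a root vector for $\beta$ or $-\beta$. So a gap of length $l$ has $2^l\equiv-1\pmod e$ if it is a turn, and $2^l\equiv1\pmod e$ otherwise. Let $s_0>0$ be least with $2^{s_0}\equiv-1$. The lengths of turns are odd multiples of $s_0$, and those of other gaps are even multiples. Since $e\le2^{s_0}+1$ and $eW/\sqrt n\to\infty$, we have $2s+2s_0>r$. Hence all gaps are turns of length $s$, and $r=ks$ with $k\ge2$.

Put $\sigma=2^s$, so that $e\mid\sigma+1$, and let the steps be the multiples of $s$. Let $w_l$ be an eigenvector of $\delta_{ls}$ such that $v_l=\Phi_{ls}w_l$ has $\partial v_l\neq0$. By Lemma \ref{steps}(ii),
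\begin{equation}\label{rec}
v_l=a_lv_{l+2}^{(\sigma^2)}+c_l\tau v_{l+1}^{(\sigma)},\qquad a_l,c_l\in\K^*,\quad l\in\Z/k .
\end{equation}
The same system in scalar unknowns $\xi_l$ has at most $\sigma^{2k}=n^2$ solutions in any extension of $\cK$. Therefore every solution arises from an $\F_n$-linear combination $\xi_0$ of the coordinates of $v_0$.

If $\lambda$ is the eigenvalue of $w_0$, then $E_0w_0$ has eigenvalue $\lambda\zeta^{-1}=\lambda^{-1}$. So $\lambda^2=\zeta$. The group $\Gal(\cK/\K(\cX_0))$ is generated by $\delta^{-1}\gamma$, which multiplies $v_0$ by $\lambda$. Hence $\xi_0^2/\tau\in\K(\cX_0)$. For a non-zero solution, the stabiliser of this function in $G_0$ is a $2$-group. The decomposition group at infinity has order $n(n-1)$, so $\xi_0^2/\tau$ has degree at least $n-1$ over $\K((1/t))$.

On the other hand, the substitution $\xi_l=\tau^{-1/(\sigma-1)}z_l$ turns \eqref{rec} into
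\[ z_l=c_lz_{l+1}^\sigma+a_l\tau^{-(\sigma+1)}z_{l+2}^{\sigma^2}. \]
By Hensel's lemma this system has a non-zero solution in $\K[[1/t]]$. For that solution, $(\xi_0^2/\tau)^{\sigma-1}\in\K((1/t))$. As $\sigma<n$, this is a contradiction.

\subsection{Case $L=\Sz(n)$}
There are three subcases.

\smallskip
{\em 1. Suppose that $e=O(n^{1/3})$.} Lemma \ref{steps} applies, and $W/\sqrt n\to\infty$. Assume that $0$ is a step. As $1+\tau E_0$ is symplectic, the image $x_0$ of $E_0$ is totally isotropic, and $\ker E_0=x_0^\perp$. The vertex $x_0$ is fixed by $\delta$. We show that $x=\Phi_0x_0$ is absolute.

Let $j$ be maximal with $2^j\le W$. The unipotent matrices $A_{-1},\dots,A_{-j}$ commute with $E_0$, so they fix the Pl\"ucker vector of $x_0$. Its image under $\Phi_0$ therefore equals its image under $\Psi_{-j}$, which has degree $O(1/W)$. Consequently $F(x)$ has an equivariant Pl\"ucker vector $p$ of degree $o(1)$ whose entries are squares.

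If $x$ is a line, then $p\in\Phi_0\K^4$ and $\partial p=0$. So $p\in\Phi_0\ker E_0=x$.

If $x$ is a point, contract $p$ with the columns of $\Phi_0$ by means of the symplectic form. The resulting vectors of $M_0$ have degree less than $1$ and span $F(x)$. So $F(x)=\Phi_0\Pi$ with $\Pi$ a constant totally isotropic $2$-space. Since $F(x)$ is defined over $\cK^2$, it is stable under $\partial$, and so $E_0\Pi\subset\Pi$. Then either $x_0\subset\Pi$ or $\Pi\subset x_0^\perp$, and these two conditions are equivalent. So $x$ is absolute, and (a) holds.

\smallskip
{\em 2. Suppose that $e/n^{1/3}\to\infty$ and $T$ is split.} We derive a contradiction. By Lemma \ref{active}(iii), $e=O(\sqrt n)$. So Lemma \ref{steps} applies, and $eW/n^{5/6}\to\infty$. The order of $2$ modulo $e$ divides the odd number $r$ and exceeds $r/3$. So it is $r$, and $-1$ is not a power of $2$ modulo $e$.

Let $\beta_1$ and $\beta_2$ be the short and long simple roots. Put $\beta_3=\beta_1+\beta_2$, $\beta_4=2\beta_1+\beta_2$ and $\vartheta=2n_0$. Then $\vartheta^2\equiv2\pmod e$, and the four residues $b_{\beta_k}$ are the unit $b_{\beta_1}$ times
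\[ 1,\quad \vartheta,\quad 1+\vartheta,\quad \vartheta(1+\vartheta). \]
A congruence $x+y\vartheta\equiv0$ implies $e\mid x^2-2y^2$. So the eight $b_\beta$ are distinct, and each non-zero $E_i$ is a root vector with $b_\beta\equiv2^i$.

Roots from opposite $F$-orbits cannot both occur. By Lemma \ref{frames}(iv), the occurring roots lie in no closed half-plane. So, up to a common sign, both $\beta_1$ and $\beta_2$ occur, and so does one of $-\beta_3$, $-\beta_4$.

Shift so that $b_{\beta_1}=1$. Then $-(1+\vartheta)\equiv2^s$ for some $|s|<r/2$. Modulo $r$, the indices belonging to $\beta_1,\beta_2,-\beta_3,-\beta_4$ are $0,\frac{r+1}2,s,s+\frac{r+1}2$. Root vectors for $\beta_2$ and $-\beta_3$ do not commute, and neither do those for $\beta_1$ and $-\beta_4$. Hence $W=O(2^{-|s|}\sqrt n)$. Also $(2^s+1)^2\equiv2\pmod e$, so $e=O(4^{|s|})$. Together with $e=O(\sqrt n)$, this gives $e=O(2^{|s|}n^{1/4})$. Thus $eW=O(n^{3/4})$, a contradiction.

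\smallskip
{\em 3. Suppose that $e/n^{1/3}\to\infty$ and $T$ is not split.} Then $e$ divides $h=n\pm2n_0+1$. Since $n^2\equiv-1$, the order of $2$ modulo $e$ is $4s_0$ with $r/s_0$ an odd integer. Using $2^{2s_0}\equiv-1$, the congruence $h\equiv0$ becomes
\[ \pm1\pm2^{s_0}\equiv2^{(s_0+1)/2}\pmod e .\]
So $e=O(2^{s_0})$, and therefore $s_0=r$.

We claim that if $k,k'$ are odd integers in $[1,2e\rho]$ and $2^ik\equiv k'\pmod e$, then $k=k'$ and $4r\mid i$. If $e\kappa=o(1)$, then $k=k'=1$ and the claim is clear. Otherwise $\rho=O(\kappa)$. Multiplying by $h/e$ gives odd integers $K,K'=o(n^{1/6})$ with $2^iK\equiv K'\pmod h$. Write $i=j+lr$ with $|j|\le r/2$. By symmetry we may assume $j\ge0$. Then $2^jK\equiv\omega K'\pmod h$, where $\omega\equiv n^{-l}$ is one of $\pm1$, $\pm(2n_0\pm1)$. Both sides are $o(n)$, so they are equal. Parity gives $j=0$, and size gives $\omega=1$. This proves the claim.

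Thus the indices at which a root is active form a single interval modulo $4r$, of length at most $r/6+O(1)$. The map $F$ permutes the eight roots cyclically and shifts these intervals by $(r\pm1)/2$. Let the interval of a long root $\beta$ begin at $1$, and put $r_0=(r-1)/2$. Only $\beta$ is active in $[0,r_0]$, and no root is active at $0$ or $r_0$. By Lemma \ref{active}, $\Phi_0$ is symplectic, and the frame $\theta(\Phi_0)$ of $M_{r_0}$ equals $\Phi_{r_0}$. Hence
\[ \Phi_0=F(\Phi_0)\,x_\beta(y),\qquad 0\ne y\in\tau\K[\tau]. \]
If $T$ is of Coxeter type, then (a) holds by Lemma \ref{cox}.

It remains to exclude the rotation by $135^\circ$. Put $Y=y^{n_0}$. The $\F_n$-linear combinations of the rows of $\Phi_0$ are exactly the solutions of
\[ \xi=\xi^{(n)}x_{F\beta}(c_\beta Y)\,x_\beta(y). \]
Place $\beta$ at angle $0^\circ$ and $F\beta$ at $135^\circ$. Let $\xi_0,\dots,\xi_3$ be the values of $\xi$ on weight vectors at the angles $0^\circ,90^\circ,180^\circ,270^\circ$. The map $F^2$ rotates by $270^\circ$. Omitting non-zero constant coefficients, the system reads
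\[ \xi_1=\xi_2^n,\quad \xi_0=\xi_1^n+Y\xi_2^n,\quad \xi_3=\xi_0^n+Y\xi_3^n,\quad \xi_2=\xi_3^n+y\xi_0 .\]
Eliminate $\xi_0$ and $\xi_1$. Put $\xi_2=az$ and $\xi_3=a'w$, where $a^{n-1}=1/(yY)$ and $a'^{\,n-1}=1/Y$. We obtain
\begin{align*}
z&=z^n+(a'^{\,n}/a)\,w^n+ya^{n^2-1}z^{n^2},\\
w&=w^n+(a^{n^3}/a')\,z^{n^3}+\bigl((a/y)^n/a'\bigr)z^{n^2}.
\end{align*}
The four non-constant coefficients vanish at $\tau=\infty$. By Hensel's lemma there are $n^2$ solutions in a tame extension of $\K((1/\tau))$. They are all fixed by the wild inertia group. But this group is a Sylow $2$-subgroup of $\Sz(n)$, which fixes only $n$ vectors. This is a contradiction.

\subsection{Case $L=\PSU(3,n)$}
Suppose that $e=O(n^{1/3})$, so that $\eps=o(1/n)$. Take $v$ as in Lemma \ref{frames}(iii), and put $u=\partial v$. Then $u$ is an eigenvector of degree at most $2\eps$. The invariant $u^{(n)}\cdot v\in\K[\tau]$ has degree less than $1$, so it is constant. Differentiating gives $u^{(n)}\cdot u=0$. Thus $[u]$ is absolute, and (a) holds.

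Suppose that $e/n\to\infty$. By Lemma \ref{active}(iii), $T$ is of Coxeter type, and the roots active in $[0,r]$ lie in a positive system. The matrix $\Phi_0^{-T}$ is a frame of $M_r$ of degree at most $2e\rho$. By Lemma \ref{active}(i), $F(\Phi_0)^{-1}\Phi_0$ lies in the corresponding Borel subgroup. So (a) holds by Lemma \ref{cox}.

There remains the range where $e/n^{1/3}\to\infty$ and $e=O(n)$. Here Lemma \ref{steps} applies, and
\begin{equation}\label{eW}
eW/n^{4/3}\to\infty .
\end{equation}
Each non-zero $E_i$ has rank one. So it is a root vector when $\delta$ has distinct eigenvalues. Two root vectors commute exactly when their roots make an angle of at most $60^\circ$.

\smallskip
{\em 1. Suppose that $T$ is of Coxeter type.} Then $\delta$ has distinct eigenvalues, and $n$ has order $6$ modulo $e$. Let $0$ be a step, with root $\beta$. Then the $b_{\beta'}$ are the powers of $n$.

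Suppose that $i$ is a step with $0<i<r$, and put $s_0=\gcd(i,r)$. Then $2^{s_0}$ generates $\langle n\rangle$ modulo $e$. So $r/s_0$ is prime to $6$, and $e\mid4^{s_0}-2^{s_0}+1$. As $e>n^{1/3}$, it follows that $r=5s_0$ and $e<n^{2/5}$. By \eqref{eW}, $W>n^{4/5}\ge2^i$. So the root of $E_i$ is within $60^\circ$ of $\beta$. Thus $E_0,\dots,E_{r-1}$ belong to one positive system, and (a) holds by Lemma \ref{cox}.

\smallskip
{\em 2. Suppose that $T$ is split and $e\nmid n+1$.} The $b_\beta$ for positive $\beta$ are a unit times $1$, $n$ and $n+1$. In particular $\delta$ has distinct eigenvalues. If the highest root or its negative occurs at a step, then $n+1$ is a unit, so $n\equiv1$ and $n+1\equiv2$. Both signs occur by Lemma \ref{frames}(iv). Hence in any case $-1$ is a power of $2$ modulo $e$.

Let $s_0>0$ be least with $2^{s_0}\equiv-1$. Then $s_0\mid r$, $s_0\ne r$ and $s_0>r/3$. So $s_0=r/2$ and $e\mid\sqrt n+1$. By \eqref{eW}, $W>n^{5/6}$. Let $0$ be a step with a positive root $\beta$. A negative root $\beta'$ occurs at an index within $1$ of $-r/2$, and $F\beta'$ occurs $r$ indices later. Both are then within $60^\circ$ of $\beta$. But $\beta'+F\beta'$ is a negative multiple of the highest root, a contradiction.

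\smallskip
{\em 3. Suppose that $e\mid n+1$.} An element of the split torus with such an order is a homology. So we may take $T$ of the third type, and diagonal. The least $s_0>0$ with $2^{s_0}\equiv-1$ has $r/s_0$ odd and $s_0>r/3$, so $s_0=r$. Hence steps that are distinct modulo $r$ belong to distinct pairs $\pm b_\beta$, and there are at most three steps in a period.

Suppose that there are three. Then all six roots occur, each once modulo $2r$. Three roots at mutual angles of $120^\circ$ give $W<n^{2/3}$. Their sum is zero, so
\[ \pm2^{i_1}\pm2^{i_2}\pm2^{i_3}\equiv0\pmod e, \]
where the $i_k$ are distinct modulo $r$. Since $2^r\equiv-1$, we may take them in an interval of length at most $2r/3$. A signed sum of distinct powers of $2$ is non-zero, so $e=O(n^{2/3})$. This contradicts \eqref{eW}.

If there is one step in a period, then $E_i$ is supported in a single row or a single column. If there are two, then $\delta$ has distinct eigenvalues, and some two consecutive steps have roots at $60^\circ$. These two root vectors share a row or a column. A shift by $r$ interchanges rows and columns. So, after shifting, permuting coordinates and rescaling $\tau$, the frame $\Phi=\Phi_0$ satisfies \eqref{family} for some $0\le s<r$, with $c\ne0$ if $s>0$.

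Proposition \ref{rank} below shows that $s\ge r/3$. Since $E_s$ and $E_r$ do not commute, $W<2^{r-s}$. By \eqref{eW} and $e\le n+1$, this gives $s<2r/3$. It also gives $eW=O(n^{5/3})$, so $1/\kappa=O(n^{5/3})$ by \eqref{window}, because $1/(en)=o(1/(eW))$. Since $|\Omega|/|G|=O(n^{-5})$, we conclude that
\[ |G|/g=O(n^{5/3})=O(|G|^{5/24}),\qquad\text{that is,}\qquad |G|=O(g^{24/19}). \]
Finally, by \eqref{ee}, $\K(\cX)(\tau)/\K(\tau)$ is unramified over the affine line, with group $S$. By the uniqueness of the lift,
\begin{equation}\label{sub}
\K(\cX)\subset\cK=\K(\tau,\Phi).
\end{equation}
This inclusion does not depend on the value of $s$. So (b) holds, and Theorem \ref{main} is proved once Proposition \ref{rank} is established.

\section{The $2$-rank in the remaining unitary family}

\begin{proposition}\label{rank}
In the last subcase above, $s\ge r/3$.
\end{proposition}

\begin{proof}
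{\em Suppose that $s=0$.} By \eqref{family}, the columns of $\Phi$ satisfy
\[ v_1^{(n^2)}=v_1+\tau v_3,\qquad v_2^{(n^2)}=v_2+c\tau v_3,\qquad v_3=(v_1\times v_2)^{(n)} .\]
Let $a^{n^2}=c$ and $u=av_1+v_2$. Then $u^{(n^2)}=cv_1+v_2$. As $u$ is non-constant, $a\notin\F_{n^2}$. Hence $u$ is an eigenvector whose coordinates generate $\cK$. Moreover
\[ u^{(n)}\cdot u=a^{n+1}+1\ne0,\qquad u^{(n^3)}\cdot u=a^{n^3+1}+1 .\]
Put $\lambda=(a^{n^3+1}+1)/(a^{n+1}+1)^{n^2-n+1}$. Then $\lambda\ne1$, because
\[ (a^{n^3+1}+1)(a^{n+1}+1)^n+(a^{n+1}+1)^{n^2+1}=(a^{n^2}+a)^{n+1}. \]
Let $x,y\in\K(\cX_0)$ be the coordinates of $[u]$ in the coordinate system of (II). Put $w=y^n+y+x^{n+1}$ and $f=x^{n^2}+x$. Then
\[ y^{n^3}+y+x^{n^3+1}=\lambda w^{n^2-n+1}. \]
This is the invariant pencil studied in \cite{BKS}. The equation can be rewritten as
\[ f^{n+1}=p(w),\qquad p(w)=w^{n^2}+\lambda w^{n^2-n+1}+w^n+w .\]
As $\lambda\ne1$, the polynomial $p$ has simple roots, and $dw/f$ is holomorphic on the curve $f^{n+1}=p(w)$. Write $p=(w^n+w)^n+wB^n$ with $B=1+\lambda^{1/n}w^{n-1}$. Then
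\[ \cC^{r}\Bigl(\frac{dw}f\Bigr)=\frac{\cC^r(p^{n-1}dw)}{f^n}=\frac{B^{n-1}dw}{f^n},\qquad \cC^{2r}\Bigl(\frac{dw}f\Bigr)=\lambda^{1/n^2}\frac{dw}f .\]
This curve is an image of $\cX$, so $\lambda=0$. Thus $\K(x,y)$ is the function field of the Hermitian curve of degree $n^3+1$.

We have $\cK=\K(x,y,w^{1/(n+1)})$. This extension of $\K(x,y)$ is unramified, since $f^{n+1}=p(w)$ shows that $n+1$ divides every valuation of $w$. Its Galois group multiplies $u$ by constants, so it commutes with $\tilde L$. By \eqref{sub} it acts on $\cX$, where it must fix $P$. Hence it acts trivially, and $\K(\cX)=\K(x,y)$. But then $G=\PGU(3,n^3)$, a contradiction.

\smallskip
{\em Suppose that $0<s<r/3$.} We construct a non-zero holomorphic differential fixed by $\cC^{2r}$. The argument counts binary digits, in the spirit of the minimal solutions of \cite{Bl}. Put $\sigma=2^s$, and define the following disjoint sets of integers:
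\begin{align*}
K_1&=[1,2s)\setminus\{s\},\\
K_2&=\{2s,\,r-s,\,r\}\cup\bigl([r+s,2r-s)\setminus\{r+2s\}\bigr).
\end{align*}
Their union $K$ has $r$ elements. The sets $K_1$ and $K_2+s$ together represent each class modulo $r$ exactly once. Modulo $n+1$,
\begin{equation}\label{sums}
\sum_{j\in K_1}2^j\equiv(\sigma-2)(\sigma+1),\qquad\sum_{j\in K_2}2^j\equiv(2\sigma-1)(\sigma+1).
\end{equation}
For $i\in\Z/2r$, $k\ge0$ and $a:K\to\{1,2,3\}$, put
\[ \omega(i,k,a)=\tau^k\bigotimes_{j\in K}\Phi_{i-j}\mathbf e_{a(j)}\ d\tau ,\]
where $\mathbf e_1,\mathbf e_2,\mathbf e_3$ is the standard basis. For fixed $i$ these vector-valued differentials are linearly independent over $\K$.

At the index $i$, allow $a(j)$ to make the move $1\to3$, $2\to3$, $3\to1$ or $3\to2$ when $i-j\equiv0$, $s$, $r$ or $r+s\pmod{2r}$, respectively. Draw an edge from $(i,k,a)$ to $(i+1,k',a')$ if $a'$ arises from $a$ by allowed moves at $\mu\geq0$ distinct elements of $K$, and $2k'+1=k+\mu$. By Lemma \ref{steps}(ii), $\cC\omega(i,k,a)$ is a linear combination, with non-zero coefficients, of the $\omega$ at the ends of these edges.

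There is a closed walk $\Gamma$ of length $2r$ on which $k=0$ and $\mu=1$ throughout. On it, $a(j)$ alternates between $1$ and $3$ for $j\in K_1$, and between $2$ and $3$ for $j\in K_2$.

We claim that a closed walk meeting $\Gamma$ never leaves it. Each $a(j)$ can move at most twice per period $2r$, and $|K|=r$. So along a closed walk $\sum k=\sum(\mu-1)\le0$. Hence $k=0$ and $\mu=1$ throughout, and each $a(j)$ leaves $3$ and returns to $3$ once in every period. At a first deviation from $\Gamma$, some $j$ omits its move and some $j'\neq j$ moves instead. The only move that can be omitted and made up for in the same period is $3\to1$. So $j\in K_1$ and $i\equiv j+r$. The only move that is available at a vertex of $\Gamma$ but not used by $\Gamma$ is $3\to1$, with $j'\in K_2$ and $i\equiv j'+r$. Then $j=j'$, a contradiction.

Let $U$ be the span of those $\omega(0,k,a)$ that can be reached from $\Gamma$. It is finite-dimensional, as $k\le r$, and it is stable under $\cC^{2r}$. By the claim, $\cC^{2r}$ is non-zero on a one-dimensional quotient of $U$. So $U$ contains some $\omega\ne0$ with $\cC^{2r}\omega=\omega$.

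Next we show that $\omega$ descends to $\cX_0$. An element of $\Gal(\cK/\K(\cX_0))$ has the form $\alpha\gamma^l$ with $\alpha\delta^l$ scalar. It multiplies $\tau$ by $\zeta^l$, and it multiplies each $\Psi_i$ on the right by $\alpha^{-1}=\mathrm{diag}(\lambda_1,\lambda_2,\lambda_3)$. Here
\[ \lambda_a^{n+1}=1,\qquad\lambda_1\lambda_2\lambda_3=1,\qquad\lambda_1/\lambda_3=\zeta^l,\qquad\lambda_2/\lambda_3=\zeta^{l\sigma}. \]
These relations give $\lambda_1^{2\sigma-1}\lambda_2^{\sigma-2}=1$. The element multiplies $\omega(i,k,a)$ by the $2^i$-th root of
\[ \chi=\zeta^{l2^i(k+1)}\prod_{j\in K}\lambda_{a(j)}^{2^j}. \]
Since $\cC$ commutes with automorphisms, $\chi$ is constant along edges. Multiply its expressions at the indices $0$ and $r$ of $\Gamma$. By \eqref{sums},
\[ \chi^2=\prod_{j\in K_1}\lambda_2^{-2^j}\prod_{j\in K_2}\lambda_1^{-2^j}=1 .\]
So the coordinates of $\omega$ are differentials on $\cX_0$.

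Their poles are simple and lie in $\Omega$. Taking residues maps an $\tilde L$-module of dimension at most $3^r$ to the Steinberg module, which is irreducible of dimension $8^r$. So all residues vanish, and $\omega$ is holomorphic. This contradicts the fact that $\cX_0$ has $2$-rank zero.
\end{proof}

\section{The converse and some examples}

We now prove Theorem \ref{exact}. Since $24/19<4/3$, case (b) of Theorem \ref{main} is excluded. In case (a), $|\Aut(\cX)|=m\ell h_0e_0$. Suppose that $b\ne0$. As $m$ is odd, \eqref{genus} gives $m\ell h_0=O(g)$. Therefore $|\Aut(\cX)|$ is $O(g^{3/2})$, $O(g^{4/3})$ or $O(g^{5/4})$ in the cases (I), (II) and (III) respectively, with absolute constants. It remains to determine the $2$-ranks and to show that $3/2$ is sharp.

On any $\cY(m,b)$ the group $\bar L$ lifts, as in the proof of Proposition \ref{DL}. So no point is fixed. A Sylow $2$-subgroup lifts so as to fix $z$. It has one fixed point and acts freely elsewhere. By the Deuring--Shafarevich formula, $\cY(m,b)$ has $2$-rank zero if and only if its quotient, with function field $\K(f,z)$, has $2$-rank zero. For $b=0$ this quotient is rational.

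In case (I) we have $\varphi=1+w$ with $w=f^{n-1}$. So the quotient is the curve
\[ z^{m(n-1)}=w(1+w)^{b(n-1)} ,\]
and the classical computation for quotients of Fermat curves applies. Its holomorphic differentials have the basis
\[ \omega_i=w^{\alpha}(1+w)^{\beta}\frac{dw}{w+w^2},\qquad\alpha=\Bigl\{\frac i{m(n-1)}\Bigr\},\quad\beta=\Bigl\{\frac{ib}m\Bigr\}. \]
Here $i$ runs over the residues modulo $m(n-1)$ with $\beta>0$ and $\alpha+\beta<1$. Directly from the definition, $\cC\omega_i=\omega_{i/2}$ if $i/2$ is again such a residue, and $\cC\omega_i=0$ otherwise. Hence $\cC$ is nilpotent exactly under condition (ii) of Theorem \ref{exact}.

Finally, let $\cY$ be the line, let $n\equiv2\pmod9$ be large, and put $\cX=\cY(9,3)$. For $3\nmid i$, multiplication by $n^2$ fixes $\beta=\{i/3\}$ and adds $i/3$ to $\alpha$ modulo $1$. So some $2^li$ has $\beta=2/3$ and $\alpha\ge2/3$. Thus $\cX$ has $2$-rank zero. By \eqref{genus}, $g=(n-1)(3n+4)$, and
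\[ |\Aut(\cX)|\ge9n(n^2-1)>g^{3/2}. \]
Suppose that Theorem \ref{main}(a) described $\cX$ as $\cY'(m',0)$, with parameter $n'$. The group of $\cY'$ contains $\PSL(2,n)$. So $\cY'$ is of type (I) or (II), and $n'$ is a power of $n$. In type (I), $2g=(m'-1)(n'-1)$ with $m'\le n'+1$. This forces $n'=n^2$ and $n+1\mid6n+8$, which is false. In type (II), either $2g=n(n-1)$ or $g>n^3$, which is false as well. So the exponent $3/2$ cannot be lowered. \qed

\end{document}
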